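\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcap}{\mathsf{Cap}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dur}{\mathrm{dur}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1:}\ }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Exact Capacities and Noise Thresholds for\\ Continuous-time Channels with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khanna and Sudan studied channels in which time may be divided arbitrarily finely, while every bit is exposed to noise and to a delay of macroscopic size. They determined which combinations of random and adversarial errors have finite capacity when the noise is small. We find the exact capacity when the delay is adversarial and bits are flipped at random. For every flip probability $0<\eps<1/2$, it is the root $\kappa$ of
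\[
2^{-\kappa\eps/(1-2\eps)}+2^{-\kappa(1-\eps)/(1-2\eps)}=1,
\]
whether or not the adversary sees the noise. For a small fraction $\eps$ of adversarial flips, the capacity is $\kappa-O(1)$ with adversarial delays, and $\Theta(1/\eps)$ with exponential delays that the adversary sees. We also extend the classification to arbitrary delay distributions. An adversary who sees the delays can keep the capacity finite at every positive noise level if and only if the characteristic function of the delay vanishes at infinity. If the adversary does not see the delays, then for every distribution the capacity is infinite when $\eps<1/4$ and zero when $\eps\ge 1/4$.
\end{abstract}

\section{Introduction}

How many bits per second can be sent by a transmitter that switches as fast as it likes? Khanna and Sudan~\cite{KS} proposed that uncertainty in timing could be what limits this number. Their sender transmits $M$ bits per unit of time, where $M$ is as large as desired. An $\eps$ fraction of the bits is flipped, each bit is delayed on the scale of one unit of time, and the receiver counts the ones that arrive at each instant. Either kind of error may be random or adversarial.

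Their main result is a dichotomy. The capacity stays bounded as $M$ grows if the delays are adversarial, or if an adversary chooses the flips after seeing exponentially distributed delays. In the other cases it is unbounded, provided that $\eps$ is small. Their proofs give upper bounds of $8\log(1/\eps)+O(1)$ and $O(\eps^{-1}\log(1/\eps))$ in the two bounded settings, and cover $\eps<1/64$ in the unbounded ones. This leaves open what the finite capacities are, how much noise infinite capacity can survive, and how much depends on the exponential distribution.

We address all three questions. Our main result is a formula for the capacity under adversarial delay and random noise, valid at every noise level. Its source is a simple observation. Because of the noise, ones enter the channel with a density between $\eps$ and $1-\eps$. The time at which the $v$th one enters is therefore close to a Lipschitz function of $v$, and the adversary perturbs this function in the uniform norm. Kolmogorov and Tikhomirov~\cite{KT} found matching packings and coverings for Lipschitz functions in that norm, and we adapt their construction. Most of the work goes into the random fluctuations. They accumulate without bound over a long transmission, and, as shown in~\cite{KS}, they can carry information themselves.

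We also determine the other two finite capacities, one to within an additive constant and one to within a constant factor, and characterize the delay distributions for which the finiteness theorem holds (Theorem~\ref{thm:finite}). In the infinite regime we find the exact range of $\eps$, with no hypothesis on the delay distribution (Theorem~\ref{thm:infinite}).

The closest exact results that we know concern delays without bit flips. Kova\v{c}evi\'c and Popovski~\cite{KP} found the zero-error capacity for identical particles with bounded delays. Kova\v{c}evi\'c, Stojakovi\'c and Tan~\cite{KST} gave a proof by rounding particle positions, and allowed additional noise that neither creates nor destroys particles. Those capacities, per unit of time, are unbounded in $M$. Ivan, Mitzenmacher, Thaler and Yuen~\cite{IMTY} added interference to the model of~\cite{KS} and found the order of magnitude of the adversarial delay at which the capacity becomes finite. Jammers that release packets in quantized batches were studied earlier by Giles and Hajek~\cite{GH}.

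\step{Organization}
The model and the two theorems are in Section~\ref{sec:prelims}. Section~\ref{sec:finite} proves the first theorem and Section~\ref{sec:infinite} the second. Section~\ref{sec:conclude} lists what remains open.

\section{Preliminaries, Model, and Results}
\label{sec:prelims}

\subsection{Channel models}

A transmission of duration $T$ at granularity $M$ has $n=MT$ \emph{slots}. A deterministic encoder maps a uniform message in $\{0,1\}^k$ to a codeword $x\in\{0,1\}^n$. Noise turns $x$ into $Z\in\{0,1\}^n$. The bit, or \emph{packet}, in slot $j$ is delayed by $\Delta(j)\ge0$ slots, and the decoder sees
\[
Y_t=\sum_{j:\ j+\Delta(j)=t}Z_j,\qquad t\in[n].
\]
The sources of error are as follows.
\begin{description}
\item[Noise:] $N(\eps)^P$ flips each bit independently with probability $\eps\le1/2$. In $N(\eps)^A$ an adversary flips at most $\eps n$ bits.
\item[Delay:] In $D^A$ an adversary chooses each $\Delta(j)\in\{0,\dots,M\}$. In $D^P$ the delays are independent, with $\Pr[\Delta=i]=\mu(1-\mu)^i$ for $i\ge0$, where $\mu=1/M$. This is the discretized exponential delay of~\cite{KS}. For a probability measure $\nu$ on $[0,\infty)$, we also consider $D^\nu$, in which the delays are independent copies of $\lfloor M\xi\rfloor$ with $\xi\sim\nu$.
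\end{description}
As in~\cite{KS}, the source written to the left of a bar acts first. An adversary knows the code and the message, and if it acts second it also knows all the choices of the first source. It maximizes the probability of error, so upper bounds may be proved using randomized adversaries.

Let $C_M$ be the supremum of $\limsup_{T\to\infty}k/T$ over sequences of codes at granularity $M$ whose average error probability tends to zero. The capacity of the continuous channel is
\[
\mcap=\limsup_{M\to\infty}C_M,
\]
which is the definition of~\cite{KS} in the form spelled out in~\cite{IMTY}. We give bounds for every individual $M$ as well.

\subsection{Our results}

Logarithms written $\log$ are binary. For $0<\eps<1/2$ let $\alpha=\eps/(1-2\eps)$, and let $\kappa=\kappa(\eps)$ be the unique positive root of
\begin{equation}\label{eq:kappa}
2^{-\kappa\alpha}+2^{-\kappa(1+\alpha)}=1 .
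\end{equation}
Equivalently, $\alpha\kappa=\log(1+2^{-\kappa})$. Thus $\kappa$ is continuous, $\kappa(1/3)$ is the logarithm of the golden ratio, and $\kappa\sim2(1-2\eps)$ as $\eps\to1/2$. As $\eps\to0$ we have $\kappa2^\kappa\sim1/(\eps\ln2)$, so
\begin{equation}\label{eq:asymp}
\kappa(\eps)=\log(1/\eps)-\log\ln(1/\eps)+o(1).
\end{equation}
For a delay distribution $\nu$, put $\hat\nu(\omega)=\E e^{\mathrm{i}\omega\xi}$ and $\rho(\nu)=\limsup_{\omega\to\infty}|\hat\nu(\omega)|$. Measures with $\rho(\nu)=0$ are called Rajchman measures. They include all measures with a density.

\begin{theorem}[Finite Capacity Case]\label{thm:finite}
The following hold, with absolute implied constants.
\begin{enumerate}
\item For every $0<\eps<1/2$,
\[
\mcap(N(\eps)^P|D^A)=\mcap(D^A|N(\eps)^P)=\kappa(\eps).
\]
For every $M$, moreover, $C_M(N(\eps)^P|D^A)\le\kappa$ and $C_M(D^A|N(\eps)^P)\le\kappa+O(1+\sqrt\kappa)$.
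\item For $0<\eps\le1/64$,
\[
\kappa(\eps)-O(1)\le\mcap(D^A|N(\eps)^A)\le\kappa(\eps)
\quad\text{and}\quad
\mcap(D^P|N(\eps)^A)=\Theta(1/\eps).
\]
Both upper bounds hold for every $M$.
\item $\mcap(D^\nu|N(\eps)^A)$ is finite for all $\eps>0$ if and only if $\rho(\nu)=0$. It is infinite whenever $\eps<\rho(\nu)/(2\pi)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Infinite Capacity Case]\label{thm:infinite}
Let $D$ be $D^P$, or $D^\nu$ for any probability measure $\nu$ on $[0,\infty)$. Then
\[
\mcap(N(\eps)^A|D)=\begin{cases}\infty&\eps<1/4,\\0&\eps\ge1/4,\end{cases}
\qquad
\mcap(N(\eps)^P|D)=\begin{cases}\infty&\eps<1/2,\\0&\eps=1/2.\end{cases}
\]
\end{theorem}

More information can only help an adversary, so $C_M(N(\eps)^P|D^A)\le C_M(D^A|N(\eps)^P)$. Part~1 of Theorem~\ref{thm:finite} therefore follows from Lemmas~\ref{NPDA-up}, \ref{NPDA-low} and~\ref{DANP}. Part~2 consists of Lemmas~\ref{DANA} and~\ref{DPNA}, and part~3 is Lemma~\ref{DnuNA}. Theorem~\ref{thm:infinite} consists of Lemmas~\ref{NADP} and~\ref{zero}.

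\subsection{Standard tools}

Let $H$ be the binary entropy function. For $\theta<1/2$, greedy selection from any set $\mathcal G\subseteq\{0,1\}^N$ gives a code of relative distance at least $\theta$ with at least $|\mathcal G|2^{-H(\theta)N}$ words. Over an alphabet of size $q$, and for any $\theta<1$, it gives such a code with at least $(q^{1-\theta}/2)^N$ words. We call these Gilbert--Varshamov codes \emph{greedy codes}.

Summing $z^{\|v\|_1}$ over $v\in\Z^N$ shows that
\begin{equation}\label{eq:lattice}
\#\{v\in\Z^N:\|v\|_1\le\theta N\}\le2^{\psi(\theta)N},
\qquad
\psi(\theta)=\inf_{0<z<1}\Big(\log\frac{1+z}{1-z}-\theta\log z\Big).
\end{equation}
The function $\psi$ is finite and nondecreasing, and $\psi(\theta)\to0$ as $\theta\to0$.

We write $\KL$ for relative entropy in nats. Marton's inequality~\cite{Marton} states that if $P$ is any distribution and $Q$ a product distribution on $\{0,1\}^\ell$, then some coupling of $P$ and $Q$ has expected Hamming distance at most $\sqrt{\ell\,\KL(P\|Q)/2}$.

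\section{Finite Capacity Regime}
\label{sec:finite}

Our upper bounds use two variants of the counting argument in~\cite[Lemma 3.1]{KS}.

\begin{lemma}\label{lem:count}
Fix a code with $2^k$ messages and a strategy for the channel.
\begin{enumerate}
\item[(a)] Suppose that $\Pr[Y\notin\mathcal R]\le\eta$, and that every output has probability at most $p$ given any message. Then decoding succeeds with probability at most $\eta+p|\mathcal R|2^{-k}$.
\item[(b)] If the messages induce at most $K$ distinct output distributions, then decoding succeeds with probability at most $K2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each $y\in\mathcal R$ is received and decoded correctly with probability at most $p2^{-k}$. In (b), the success probabilities of messages with a common output distribution sum to at most one.
\end{proof}

\subsection{Random Noise followed by Adversarial Delay ($N^P|D^A$)}

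Throughout this subsection and the next, $0<\eps<1/2$. In the two upper bounds we extend $x$ by infinitely many zeros, apply the noise to these as well, and write $p_j=\Pr[Z_j=1]\in\{\eps,1-\eps\}$. The extra packets do not affect $Y_1,\dots,Y_n$.

Define the \emph{duration} of a word $\sigma\in\{0,1\}^i$ to be $\dur(\sigma)=\alpha i+\sigma_1+\dots+\sigma_i$. Equation~\eqref{eq:kappa} is Shannon's equation~\cite{Shannon} for two noiseless symbols of durations $\alpha$ and $1+\alpha$. It gives
\begin{equation}\label{eq:kraft}
\sum_{\sigma\in\{0,1\}^i}2^{-\kappa\,\dur(\sigma)}=1\qquad\text{for every } i\ge0.
\end{equation}
A word of duration at most $L$ has length at most $L/\alpha$. Hence
\begin{equation}\label{eq:words}
\#\{\sigma:\dur(\sigma)\le L\}\le(1+L/\alpha)2^{\kappa L}.
\end{equation}
The next lemma is the corridor construction of Kolmogorov and Tikhomirov~\cite{KT}, with bounds on the slope that may vary from point to point.

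\begin{lemma}\label{lem:corridor}
Let $P,Q$ be continuous on $[0,\infty)$, with $P(0)=Q(0)=0$ and $Q-P$ nondecreasing and unbounded. Let $d>0$, and let $u_i$ be the first point at which $Q-P=id$. For an infinite binary sequence $\sigma$, let $B_\sigma$ be the continuous function with $B_\sigma(0)=d$ whose increments on $[u_{i-1},u_i]$ are those of $P$ if $\sigma_i=0$ and those of $Q$ if $\sigma_i=1$. Thus
\begin{equation}\label{eq:B}
B_\sigma(u_i)=P(u_i)+d(1+\sigma_1+\dots+\sigma_i).
\end{equation}
If $A(0)=0$ and both $A-P$ and $Q-A$ are nondecreasing, then $A\le B_\sigma\le A+d$ for some $\sigma$.
\end{lemma}

\begin{proof}
Let $r_i=(A-P)(u_i)/d$. Then $0\le r_i-r_{i-1}\le1$, so $\sigma_i=\lfloor r_i\rfloor-\lfloor r_{i-1}\rfloor$ is a bit. By~\eqref{eq:B},
\[
(B_\sigma-A)(u_i)=d(1+\lfloor r_i\rfloor-r_i)\in[0,d].
\]
On each interval $[u_{i-1},u_i]$ the function $B_\sigma-A$ is monotone, so it stays in $[0,d]$.
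\end{proof}

\begin{lemma}\label{NPDA-up}
For every $M$, $C_M(N(\eps)^P|D^A)\le\kappa$.
\end{lemma}

\step{Proof Idea}
We generate the noise using one random variable for each gap between consecutive ones of $Z$. Given these variables, the $v$th gap has upper and lower bounds that do not depend on the codeword. One family of corridors then serves for all codewords.

\begin{proof}
Let $U=(U_1,U_2,\dots)$ be independent and uniform on $(0,1)$, and independent of the message. The positions $A(1)<A(2)<\cdots$ of the ones of $Z$ can be generated by $A(0)=0$ and
\[
A(v)-A(v-1)=\min\Big\{\ell\ge1:\ \prod_{j=1}^{\ell}\big(1-p_{A(v-1)+j}\big)\le U_v\Big\}.
\]
For every codeword this gap lies between
\[
a_v=\min\{\ell\ge1:\eps^\ell\le U_v\}
\quad\text{and}\quad
b_v=\min\{\ell\ge1:(1-\eps)^\ell\le U_v\}.
\]
Put $P(v)=a_1+\dots+a_v$ and $Q(v)=b_1+\dots+b_v$, and interpolate $A,P,Q$ linearly. Since $\E a_v=1/(1-\eps)<1/\eps=\E b_v$, Lemma~\ref{lem:corridor} applies almost surely. We take $d=M$.

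\step{Channel action}
The adversary may be assumed to know $U$, since it can sample $U$ from its conditional law given $x$ and $Z$. It finds $\sigma$ with $A\le B_\sigma\le A+M$ and delivers the $v$th one in slot $\lfloor B_\sigma(v)\rfloor$. These delays are legal because $A(v)$ is an integer. Zeros are not delayed.

\step{Capacity Analysis}
By the strong law of large numbers, almost surely
\[
\frac{P(u_i)}{iM}=\frac{P(u_i)}{(Q-P)(u_i)}\longrightarrow\frac{1/(1-\eps)}{1/\eps-1/(1-\eps)}=\alpha .
\]
Fix $0<\eta<1$. With probability tending to one as $T\to\infty$, we therefore have $P(u_i)\ge(1-\eta)\alpha iM-\eta n$ for all $i$. Fix a $U$ with this property.

Let $i$ be the last index with $B_\sigma(u_i)<n+1$. Since $B_\sigma$ is increasing, the output is determined by $\sigma_1,\dots,\sigma_{i+1}$. By~\eqref{eq:B},
\[
\dur(\sigma_1\dots\sigma_i)\le L:=\frac{1+\eta}{1-\eta}\,T.
\]
By~\eqref{eq:words} there are at most $2(1+L/\alpha)2^{\kappa L}$ possible outputs. Apply Lemma~\ref{lem:count}(a) conditionally on $U$, with $p=1$. At any rate above $\kappa(1+\eta)/(1-\eta)$ the success probability tends to zero. Now let $\eta\to0$.
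\end{proof}

\begin{lemma}\label{NPDA-low}
$\liminf_{M\to\infty}C_M(N(\eps)^P|D^A)\ge\kappa$.
\end{lemma}

\step{Proof Idea}
Sending ones for time $\alpha$ and sending zeros for time $1+\alpha$ produce the same expected number of ones. The two durations differ by the maximum delay, so a slight stretch makes them distinguishable. The difficulty is that the receiver does not know how many ones are still in transit when a frame begins. We therefore use a set of words in which, of any two, each is ahead of the other at some point. No unknown offset can hide both leads.

\begin{proof}
Fix a small $\eta>0$ and a large integer $N$, and let $\beta=1+\eta$. For $\sigma\in\{0,1\}^N$ put $t_i(\sigma)=\beta\,\dur(\sigma_1\dots\sigma_i)$. Classify the words by the pair $(t_N(\sigma),\sum_it_i(\sigma))$. There are at most $(N+1)^3$ classes. By~\eqref{eq:kraft}, some class $\mathcal A$, whose words have a common duration $L\ge\alpha N$, satisfies
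\[
|\mathcal A|\ge2^{\kappa L}/(N+1)^3 .
\]
For distinct $\sigma,\sigma'\in\mathcal A$, the differences $t_i(\sigma')-t_i(\sigma)$ are integer multiples of $\beta$, sum to zero, and are not all zero. Hence, for either ordering of the pair,
\begin{equation}\label{eq:cross}
t_i(\sigma')\ge t_i(\sigma)+1+\eta\quad\text{for some } i.
\end{equation}

\step{Sender Protocol}
The waveform of $\sigma$ equals $1-\sigma_i$ on $(t_{i-1}(\sigma),t_i(\sigma)]$ and is zero after time $\beta L$. Sampling it at multiples of $1/M$ gives a \emph{frame} of $\lceil M\beta L\rceil$ slots. The sender uses a greedy code of relative distance $5\eta$ over the alphabet $\mathcal A$, sends one frame per symbol, and fills leftover slots with zeros.

\step{Receiver Protocol}
Let $F_\sigma$ be the continuous function with $F_\sigma(0)=0$ whose slope is $1-\eps$ where the waveform is one and $\eps$ where it is zero. Since $\alpha(1-\eps)=(1+\alpha)\eps$, we have $F_\sigma(t_i(\sigma))=i\gamma$, where $\gamma=\beta\alpha(1-\eps)$ does not depend on $\sigma$.

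For a given frame, let $R(t)$ be $1/M$ times the sum of $Y$ over its first $\lfloor Mt\rfloor$ slots. Say that $\sigma\in\mathcal A$ \emph{fits} if there is a real $c$ such that
\[
F_\sigma(t-1)-\eps\eta/2<R(t)-c<F_\sigma(t)+\eps\eta/2
\qquad\text{for all } t\in[1,\beta L].
\]
The receiver chooses a fitting word for each frame, or an arbitrary word if none fits, and decodes to the nearest codeword.

\step{Analysis}
At most one word fits. Indeed, suppose that distinct $\sigma,\sigma'$ fit with constants $c\ge c'$. Choose $i$ by~\eqref{eq:cross} and let $t=t_i(\sigma')$. Then $F_\sigma(t-1)\ge i\gamma+\eps\eta$ and $F_{\sigma'}(t)=i\gamma$. So
\[
R(t)-c>i\gamma+\eps\eta/2>R(t)-c',
\]
a contradiction.

Now suppose that the frame carries $\sigma$. Let $S(t)$ be $1/M$ times the sum of $Z$ over its first $\lfloor Mt\rfloor$ slots. Call the frame \emph{typical} if $|S-F_\sigma|<\eps\eta/2$ on $[0,\beta L]$. By the law of large numbers at finitely many points and the monotonicity of $S$, this has probability at least $1-\eta$ once $M$ is large.

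Let $cM$ be the number of ones from earlier frames that are still in transit when the frame begins. They all arrive within its first $M$ slots. Whatever the delays,
\[
S(t-1)\le R(t)-c\le S(t)\qquad\text{for } t\in[1,\beta L].
\]
So every typical frame is decoded correctly. Given the message, frames are typical independently. With probability tending to one as $T\to\infty$, at most a $2\eta$ fraction of them are atypical, and the message is recovered. For all large $M$ the rate is at least
\[
\frac{(1-5\eta)\big(\kappa L-3\log(N+1)\big)-1}{\beta L+1}.
\]
Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Adversarial Delay followed by Random Noise ($D^A|N^P$)}

\begin{lemma}\label{DANP}
There is a bounded function $\chi\ge0$ on $(0,\infty)$, independent of all parameters and with $\chi(w)\to0$ as $w\to\infty$, such that for all integers $1\le m\le M/4$ and $\tau=m/M$,
\begin{equation}\label{eq:danp}
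C_M(D^A|N(\eps)^P)\le\frac{\kappa}{1-2\tau}+\frac{\chi(\eps m)}{\tau}.
\end{equation}
Consequently this channel has $\mcap\le\kappa$, and $C_M\le\kappa+O(1+\sqrt\kappa)$ for every $M$.
\end{lemma}

\step{Proof Idea}
The adversary now controls only the expected number of ones that it delivers. As in~\cite{KS} it releases packets in batches, and the variance of a batch may reveal information. We hide the variance by choosing the boundaries of the batches at random, within a range of $w$ expected ones. Each batch sum then takes any given value with conditional probability at most $1/w$. On the other hand, a corridor admits only about $w$ likely values per batch. These two factors cancel in Lemma~\ref{lem:count}(a).

\begin{proof}
Let $F$ be the piecewise linear function with $F(j)=p_1+\dots+p_j$, and let $A=F^{-1}$. Apply Lemma~\ref{lem:corridor} with $P(u)=u/(1-\eps)$, $Q(u)=u/\eps$ and $d=M-2m$. This gives $B=B_\sigma$ with $A\le B\le A+d$. Here $P(u_i)=\alpha id$, so
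\begin{equation}\label{eq:Bdur}
B(u_i)=d\big(1+\dur(\sigma_1\dots\sigma_i)\big).
\end{equation}

\step{Channel action}
Let $w=\eps m$ and $g_i=B^{-1}(d+(i-1)m)$ for $i\ge1$. The slope of $B$ is at most $1/\eps$, so $g_{i+1}\ge g_i+w$. The adversary draws independent $U_i$ uniformly from $[0,w)$ and sets
\[
n_0=0,\qquad n_i=\lfloor A(g_i+U_i)\rfloor .
\]
This sequence is nondecreasing. The packets $n_{i-1}<j\le n_i$ form batch $i$, which is delivered in slot $d+im$. We have
\[
(i-1)m=B(g_i)-d\le A(g_i+U_i)\le B(g_{i+1})=d+im,
\]
so $(i-1)m\le n_i\le d+im$. All delays therefore lie between $0$ and $d+2m=M$. The output amounts to the sums $W_1,\dots,W_N$ of $Z$ over the first $N=\lfloor(n-d)/m\rfloor\le T/\tau$ batches.

\step{Probability of an output}
Fix $x$, and condition on $U_1,\dots,U_{i-1}$ and on $Z_j$ for $j\le n_{i-1}$. This determines $W_1,\dots,W_{i-1}$. The variable $n_i$ is independent of $Z$, and it equals $j$ only if $F(j)\le g_i+U_i<F(j+1)$, which has probability at most $p_{j+1}/w$. So the conditional probability that $W_i=y$ is at most
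\[
\frac1w\sum_{j\ge n_{i-1}}p_{j+1}\Pr\Big[\sum_{n_{i-1}<l\le j}Z_l=y\Big]
=\frac1w\sum_{j\ge n_{i-1}}\Pr\Big[\sum_{n_{i-1}<l\le j}Z_l=y,\ Z_{j+1}=1\Big]\le\frac1w .
\]
The last step holds because the events are disjoint: each specifies the position of the $(y+1)$st one after slot $n_{i-1}$. Thus every output has probability at most $\max\{1,w\}^{-N}$ given $x$.

\step{Number of likely outputs}
Since $B(g_N)\le n$, equations~\eqref{eq:Bdur} and~\eqref{eq:words} show that $(g_1,\dots,g_N)$ takes at most $2(1+L/\alpha)2^{\kappa L}$ values as $x$ varies, where $L=n/d=T/(1-2\tau)$. Write
\[
W_1+\dots+W_i=F(n_i)+E_i,\qquad E_i=\sum_{j\le n_i}(Z_j-p_j),
\]
and note that $g_i-1<F(n_i)<g_i+w$. Given $x$ and the $U_i$, the increments $E_i-E_{i-1}$ for $i\le N$ are independent and centered, and their variances sum to at most $\eps n=(1+o(1))wN$. So $\sum_{i\le N}|E_i-E_{i-1}|$ has mean at most $(1+o(1))N\sqrt w$ and variance at most $\eps n$. By Chebyshev's inequality it is at most $2N\sqrt w$ with probability $1-o(1)$ as $T\to\infty$. We count the outputs that can occur on this event.

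Let $s=1+w^{3/4}$. Interpolate the $E_i$ linearly, and let $sk_i$ be the multiple of $s$ most recently visited by this path at time $i$. Then $k_0=0$ and $|E_i-sk_i|<s$. The path travels a distance at least $s$ for each unit change in the most recently visited multiple. Hence
\[
\sum_{i\le N}|k_i-k_{i-1}|\le2N\sqrt w/s.
\]
By~\eqref{eq:lattice} there are at most $2^{\psi(2\sqrt w/s)N}$ sequences $(k_i)$. Given $g_i$ and $k_i$, the integer $W_1+\dots+W_i$ has at most $w+2s+2$ possible values.

\step{Capacity Analysis}
Lemma~\ref{lem:count}(a) now gives~\eqref{eq:danp} with
\[
\chi(w)=\psi\Big(\frac{2\sqrt w}{1+w^{3/4}}\Big)+\log\frac{w+2w^{3/4}+4}{\max\{1,w\}} .
\]
This is at most $\psi(2)+\log7$ and tends to zero as $w\to\infty$.

Take $m=\lfloor\tau_0M\rfloor$, and let $M\to\infty$ and then $\tau_0\to0$. This gives $\mcap\le\kappa$. For the uniform bound put $K=4+\sqrt\kappa$. If $M\le K$ then $C_M\le M\le K$. Otherwise $m=\lfloor M/K\rfloor$ gives $1/(2K)\le\tau\le1/K$, and the right side of~\eqref{eq:danp} is at most $\kappa+4\kappa/K+O(K)$.
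\end{proof}

\subsection{Adversarial Delay and Adversarial Noise ($D^A|N^A$)}

\begin{lemma}\label{DANA}
For $0<\eps\le1/64$, the channel $D^A|N(\eps)^A$ has $C_M\le\kappa(\eps)$ for every $M$, and $\mcap\ge\kappa(\eps)-O(1)$.
\end{lemma}

\begin{proof}
For any $\eps'<\eps$ the adversary can imitate $N(\eps')^P$, staying within its budget with probability $1-o(1)$. The upper bound follows from Lemma~\ref{NPDA-up} and the continuity of $\kappa$.

For the lower bound we encode symbols in the lengths of bursts, as in~\cite{IMTY}, and add an outer code. Let $q=\lfloor1/(\eps\log(1/\eps))\rfloor$ and $b=\lceil\eps M\rceil$, with $M$ so large that $qb\le M$. A symbol $a\in\{0,\dots,q-1\}$ is sent as $ab$ ones followed by zeros, in a frame of $M+qb$ slots. There are $N=\lfloor n/(M+qb)\rfloor$ frames.

Without flips, the total received in a frame is $ab$, whatever the delays. Each flip changes at most one total, by one, and there are at most $\eps n\le3bN$ flips when $N\ge2$. So a code in $\{0,\dots,q-1\}^N$ whose $\ell_1$ distances exceed $6N$ is decoded without error. By~\eqref{eq:lattice}, greedy selection gives such a code with at least $q^N2^{-\psi(6)N}$ words. Letting $M\to\infty$, we get
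\[
\mcap\ge\frac{\log q-\psi(6)}{1+q\eps}\ge\log q-q\eps\log q-\psi(6)\ge\log q-O(1).
\]
By~\eqref{eq:asymp}, this is $\kappa(\eps)-O(1)$.
\end{proof}

\subsection{Random Delay followed by Adversarial Noise ($D^P|N^A$ and $D^\nu|N^A$)}

\begin{lemma}\label{DPNA}
For $0<\eps\le1/64$, the channel $D^P|N(\eps)^A$ has $C_M=O(1/\eps)$ uniformly in $M$, and $\mcap=\Omega(1/\eps)$.
\end{lemma}

\begin{lemma}\label{DnuNA}
If $\rho(\nu)=0$, then $\sup_MC_M(D^\nu|N(\eps)^A)<\infty$ for every $\eps>0$. If $\eps<\rho(\nu)/(2\pi)$, then $\mcap(D^\nu|N(\eps)^A)=\infty$.
\end{lemma}

\step{Proof Idea}
When the delay is spread over many slots, the output is close in relative entropy to a Poisson process. A few flips then erase everything about the codeword except the mean of the output, and the remaining flips round that mean. Conversely, means that are far apart can be told apart. Both lemmas thus reduce to covering and packing the possible means in $\ell_1$.

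\subsubsection{Reduction to the mean output}

Let $h(i)=\Pr[\Delta=i]$, and let $r(i)=h(i)/\Pr[\Delta\ge i]$, with $0/0=0$. Write $h_{\max}$ and $r_{\max}$ for their suprema, and set
\[
\delta=2\min\{r_{\max},\,2h_{\max}^{1/4}\}.
\]
Let $Y^x$ be the output on input $x$ when there are no flips. Its mean $\lambda^x$ is the restriction of the convolution $h*x$ to $[n]$. For a vector $\lambda$, let $\Poi(\lambda)$ be the law of independent Poisson variables with means $\lambda_t$.

\begin{lemma}\label{lem:poisson}
For every $x$, $\KL(Y^x\|\Poi(\lambda^x))\le\delta n$.
\end{lemma}

\begin{proof}
Let $b=\sum_ih(i)r(i)\le r_{\max}\le1$. The indices with $\Pr[\Delta\ge i]<\sqrt{h_{\max}}$ have total mass at most $\sqrt{h_{\max}}$, and all other indices have $r(i)\le\sqrt{h_{\max}}$. So $b\le2\sqrt{h_{\max}}$.

Fix $t$ and write $\lambda=\lambda^x_t$. Condition on which packets arrived before slot $t$, and when. By the chain rule and convexity, it suffices to show that the conditional law of $Y^x_t$ has expected relative entropy at most $\delta$ with respect to $\Poi(\lambda)$. This is trivial if $\lambda=0$.

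Conditionally, $Y^x_t$ is a sum of independent Bernoulli variables with means
\[
q_j=x_j\,r(t-j)\,\one[\Delta(j)\ge t-j],\qquad j\le t.
\]
Let $\Lambda=\sum_jq_j$. The $q_j$ are independent, $\E\Lambda=\lambda$, and
\[
\mathrm{Var}\,\Lambda\le\E\sum_jq_j^2=\sum_jx_jh(t-j)r(t-j)=:b_t\le\min\{b,\ r_{\max}\lambda\}.
\]
A Bernoulli variable of mean $q$ has relative entropy $q+(1-q)\ln(1-q)\le q^2$ with respect to $\Poi(q)$. By data processing, as in~\cite{KHJ}, the conditional law has relative entropy at most $\sum_jq_j^2$ with respect to $\Poi(\Lambda)$. Replacing $\Poi(\Lambda)$ by $\Poi(\lambda)$ adds $\Lambda\ln(\Lambda/\lambda)-\Lambda+\lambda$. By Jensen's inequality for the measure weighted by $\Lambda/\lambda$, the expectation of this term is at most
\[
\lambda\ln\frac{\E\Lambda^2}{\lambda^2}\le\lambda\ln\Big(1+\frac{b_t}{\lambda^2}\Big)\le\min\{\sqrt b,\ r_{\max}\},
\]
where we used $\ln(1+u^2)\le\min\{u,u^2\}$. The total is at most $b+\min\{\sqrt b,r_{\max}\}\le\delta$.
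\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $\sqrt\delta\le\eps/4$, and that every $\lambda^x$ is within $\ell_1$ distance $\eps n/2$ of a finite set $\mathcal N\subset\R^n$. Then a noise adversary who sees the delays can hold the success probability to at most $3/4+|\mathcal N|2^{-k}$.
\end{lemma}

\begin{proof}
Let $S=Y^x+Y^{\one-x}$ count all the packets that arrive in each slot. It does not depend on $x$, and its mean is $\lambda^{\one}$. We ignore slots with $\lambda^{\one}_t=0$. List the packets that arrive by slot $n$ in order of arrival, breaking ties uniformly at random, and let $V$ be the string of their bits. For $\beta\in[0,1]^n$, let $Q_{S,\beta}$ be the product law on such strings under which a packet arriving in slot $t$ is one with probability $\beta_t$.

Take $\beta_t=\lambda^x_t/\lambda^{\one}_t$. The vectors $Y^x$ and $Y^{\one-x}$ involve disjoint sets of packets and are independent. By Lemma~\ref{lem:poisson}, their joint law has relative entropy at most $2\delta n$ with respect to $\Poi(\lambda^x)\otimes\Poi(\lambda^{\one-x})$. Under the latter law, given the sum $S$, the first vector has independent binomial coordinates with parameters $(S_t,\beta_t)$. Also, given $S$ and the number of ones in each slot, both $V$ and a sample from $Q_{S,\beta}$ are uniform over the consistent strings. The chain rule therefore gives
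\[
\E_S\,\KL\big(\mathrm{law}(V\mid S)\,\|\,Q_{S,\beta}\big)\le2\delta n .
\]
By Marton's and Jensen's inequalities, the adversary can turn $V$ into a string with conditional law $Q_{S,\beta}$ using at most $n\sqrt\delta$ flips in expectation.

Let $\tilde\lambda\in\mathcal N$ be nearest to $\lambda^x$, and let $\tilde\beta_t$ be the point of $[0,1]$ nearest to $\tilde\lambda_t/\lambda^{\one}_t$. Changing the law to $Q_{S,\tilde\beta}$, bit by bit, takes a further $\sum_t\lambda^{\one}_t|\beta_t-\tilde\beta_t|\le\eps n/2$ flips in expectation. If the budget is ignored, the law of the output now depends on $x$ only through $\tilde\lambda$, and Lemma~\ref{lem:count}(b) applies. By Markov's inequality the budget is exceeded with probability at most $3/4$. In that case the adversary flips nothing.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $\eta>0$. If $\|\lambda^x-\lambda^{x'}\|_1\ge2(\eps+\eta)n$ for the codewords $x,x'$ of any two distinct messages, then some decoder has error probability at most $2^ke^{-\eta^2n/2}$ against every noise adversary.
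\end{lemma}

\begin{proof}
We use Scheff\'e's pairwise test (see~\cite{DL}). With $f=\mathrm{sign}(\lambda^x-\lambda^{x'})$, say that $x$ \emph{beats} $x'$ if $\langle f,Y\rangle>\langle f,\lambda^x+\lambda^{x'}\rangle/2$. At most one codeword beats all the others, and the decoder outputs it.

If $x$ is sent, then $\langle f,Y^x\rangle$ is a sum of at most $n$ independent terms in $[-1,1]$, and its mean exceeds the threshold by at least $(\eps+\eta)n$. The flips change it by at most $\eps n$. Hoeffding's inequality and a union bound over $x'$ finish the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{DPNA}}

\begin{proof}
For $D^P$ we have $r_{\max}=\mu$, so $\delta\le2/M$. Also, with $\lambda^x_0=0$,
\begin{equation}\label{eq:rec}
\lambda^x_t=(1-\mu)\lambda^x_{t-1}+\mu x_t .
\end{equation}

\step{Upper bound}
By~\eqref{eq:rec}, $\lambda^x$ changes by at most $1/M$ per slot. For an integer $m\ge1$, round each $\lambda^x_{im}$ down to a multiple of $m/M$, and use this value for $im\le t<(i+1)m$. The resulting step function $\tilde\lambda$ is within $2m/M$ of $\lambda^x$ in every slot. Its consecutive values differ by $0$ or $\pm m/M$, so it lies in a fixed set $\mathcal N$ of size at most $3^{n/m}$.

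If $M\ge32/\eps^2$, take $m=\lfloor\eps M/4\rfloor$. Lemma~\ref{lem:cover} gives $C_M\le(M/m)\log3=O(1/\eps)$.

If $M<32/\eps^2$, the adversary does nothing. Take $m=\lceil\sqrt M\rceil$ and $\lambda'=\tilde\lambda+2m/M$, so that $\lambda^x\le\lambda'\le\lambda^x+4m/M$. Then
\[
\KL(Y^x\|\Poi(\lambda'))=\KL(Y^x\|\Poi(\lambda^x))+\sum_t\Big(\lambda^x_t\ln\frac{\lambda^x_t}{\lambda'_t}+\lambda'_t-\lambda^x_t\Big)\le2T+4mT .
\]
Let $Q$ be the uniform mixture of the laws $\Poi(\lambda')$ that arise in this way. The mutual information between message and output is at most
\[
\max_x\KL(Y^x\|Q)\le\ln|\mathcal N|+(2+4m)T=O(\sqrt M\,T).
\]
Fano's inequality gives $C_M=O(\sqrt M)=O(1/\eps)$.

\step{Lower bound}
Let $m=\lceil64\eps M\rceil\le M$. Take a greedy binary code of length $N=\lfloor n/(2m)\rfloor$ and relative distance $1/4$, repeat each bit $2m$ times, and pad with zeros. Let $v=\lambda^x-\lambda^{x'}$. If $t$ is in the first half of a block where $x$ and $x'$ differ, then~\eqref{eq:rec} gives
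\[
|v_t|+|v_{t+m}|\ge|v_{t+m}-(1-\mu)^mv_t|=1-(1-\mu)^m\ge\frac{m}{2M}.
\]
Hence $\|v\|_1\ge Nm^2/(8M)\ge3\eps n$ for large $T$. Since $k\le N\le T/(128\eps)$, Lemma~\ref{lem:pack} with $\eta=\eps/2$ shows that the error tends to zero once $M$ is large. The rate is at least $(1-H(1/4))M/(2m)=\Omega(1/\eps)$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{DnuNA}}

\begin{proof}
Write $\hat h(\theta)=\E e^{\mathrm{i}\theta\lfloor M\xi\rfloor}$ and $\rho=\rho(\nu)$.

\step{The case $\rho=0$}
We first show that discretization preserves the decay of $\hat\nu$: for every $\eta>0$ there is a $K$ such that, for all $M$,
\begin{equation}\label{eq:decay}
|\hat h(\theta)|\le\eta\qquad\text{whenever } K/M\le|\theta|\le\pi .
\end{equation}
Otherwise there is a sequence of pairs $(M,\theta)$ with $|\theta|\le\pi$, $M|\theta|\to\infty$, $\theta\to\theta_0$ and $|\hat h(\theta)|>\eta$. Let $V$ be the fractional part of $M\xi$, so that $\hat h(\theta)=\E[e^{\mathrm{i}\theta M\xi}e^{-\mathrm{i}\theta V}]$. Since $\hat\nu(2\pi lM)\to0$ for every integer $l\ne0$, the law of $V$ tends to the uniform law.

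Choose a trigonometric polynomial $g(u)=\sum_lc_le^{2\pi\mathrm{i}lu}$ with $\int_0^1|e^{-\mathrm{i}\theta_0u}-g(u)|\,du<\eta/2$. Then
\[
|\hat h(\theta)|\le\Big|\sum_lc_l\,\hat\nu\big(M(\theta+2\pi l)\big)\Big|+\E\big|e^{-\mathrm{i}\theta V}-g(V)\big| .
\]
The first term tends to zero because $|\theta+2\pi l|\ge|\theta|$. The second has a limit below $\eta/2$. This contradiction proves~\eqref{eq:decay}. In particular $h_{\max}\le\frac1{2\pi}\int_{-\pi}^{\pi}|\hat h|\to0$, so $\delta\to0$ as $M\to\infty$.

Now take $\eta=\eps/6$ and $m=\lfloor\eta M/K\rfloor$, with $M$ large. Regard $\lambda=h*x$ as a function on $\Z$. For $1\le j<m$, Parseval's identity and~\eqref{eq:decay} give
\[
\|\lambda-\lambda(\cdot-j)\|_2\le\sqrt n\,\sup_\theta|\hat h(\theta)|\,|1-e^{\mathrm{i}j\theta}|\le2\eta\sqrt n .
\]
Let $\bar\lambda$ be obtained by averaging $\lambda$ over consecutive blocks of $m$ slots. Then
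\[
\|\lambda-\bar\lambda\|_2^2\le\frac1m\sum_{j=1}^{m-1}\|\lambda-\lambda(\cdot-j)\|_2^2\le4\eta^2n.
\]
Rounding the averages down to multiples of $\eta$ approximates $\lambda^x$ to within $3\eta n=\eps n/2$ in $\ell_1$, by one of at most $(1+1/\eta)^{\lceil n/m\rceil}$ vectors. Lemma~\ref{lem:cover} gives $C_M\le(2K/\eta)\log(1+1/\eta)$ for all large $M$. For the remaining $M$ we use $C_M\le M$.

\step{The case $\eps<\rho/(2\pi)$}
The sender chooses among square waves whose frequencies survive the delay. Fix a small $\eta>0$ with $(1-\eta)(\rho/\pi-6\eta)>2(\eps+\eta)$, an integer $L$ with $\E\min\{\xi,L\}\le\eta L$, and any integer $q\ge2$. Choose frequencies $\omega_1<\dots<\omega_q$ with $|\hat\nu(\omega_a)|\ge\rho-\eta$, and put $y_a(s)=\one[\cos\omega_as>0]$. If $\omega_1$ is large, and each frequency is large enough given the earlier ones, then
\[
\Big|\frac1L\int_0^Ly_a(s)e^{\mathrm{i}\omega_as}ds\Big|\ge\frac1\pi-\eta,
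\qquad
\Big|\frac1L\int_0^Ly_b(s)e^{\mathrm{i}\omega_as}ds\Big|\le\eta\quad(b\ne a).
\]
Indeed, the first integrand has mean $1/\pi$ over a period. The second bound follows from the Riemann--Lebesgue lemma when $b<a$, and from the weak convergence of $y_b$ to $1/2$ when $b>a$.

Symbol $a$ is sent as the frame $(y_a(j/M))_{j\in[ML]}$. Let $v$ be the difference of the frames of distinct symbols $a$ and $b$. For large $M$, convergence of Riemann sums and $\hat h(\omega_a/M)\to\hat\nu(\omega_a)$ give
\[
\|h*v\|_1\ge|\hat h(\omega_a/M)|\,\Big|\sum_jv_je^{\mathrm{i}\omega_aj/M}\Big|\ge(\rho/\pi-4\eta)ML .
\]
The part of $h*v$ outside the frame has $\ell_1$ norm at most $\E\min\{\Delta,ML\}\le\eta ML$. By the triangle inequality, codewords that differ in $J$ frames therefore satisfy
\[
\|\lambda^x-\lambda^{x'}\|_1\ge J(\rho/\pi-6\eta)ML.
\]
Use a greedy $q$-ary code of length $\lfloor T/L\rfloor$ and relative distance $1-\eta$. By Lemma~\ref{lem:pack} its error tends to zero once $M$ is large. Its rate is at least $(\eta\log q-1)/L$, and $q$ was arbitrary.
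\end{proof}

\section{Infinite Capacity Regime}
\label{sec:infinite}

In this section $D$ is $D^P$ or $D^\nu$. We use only that the delays are i.i.d., that they are independent of the message and of $Z$, and that $\Delta/M$ converges in law to a variable $\xi\ge0$.

\begin{lemma}\label{NADP}
$\mcap(N(\eps)^A|D)=\infty$ for $\eps<1/4$, and $\mcap(N(\eps)^P|D)=\infty$ for $\eps<1/2$.
\end{lemma}

\step{Proof Idea}
A nonnegative delay cannot erase a set of frequencies of positive measure, so its average effect can be approximately undone by a linear filter. The filter may amplify fluctuations, but only by a factor independent of $M$. The receiver can therefore compare the Hamming distances from $Z$ to all the codewords, almost as if it saw $Z$ itself.

\begin{proof}
For adversarial noise choose $\theta\in(2\eps,1/2)$ and $\eta=(\theta-2\eps)/7$. For random noise choose $\theta=1/4$ and $\eta=(1-2\eps)\theta/7$. Fix any positive integer $K$. We achieve rate $(1-H(\theta))K$ for all large $M$.

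\step{The filter}
The function $z\mapsto\E e^{\mathrm{i}z\xi}$ is bounded and analytic in the upper half-plane, continuous up to the real line, and equal to one at zero. A bounded analytic function that is not identically zero has nonzero boundary values almost everywhere~\cite[Theorem 17.18]{Rudin}. So $\varphi\mapsto\E\varphi(\cdot+\xi)$ is a bounded Fourier multiplier on $L^2(\R)$ whose symbol is nonzero almost everywhere, and it has dense range. Hence there is a real continuous $\varphi$, supported in $[-a,a]$ for some integer $a\ge1$, with
\begin{equation}\label{eq:filter}
\big\|\E\varphi(\cdot+\xi)-\one_{[0,1/K]}\big\|_2^2<\eta^2/K .
\end{equation}
Let $m=\lfloor M/K\rfloor$, $f_t=\varphi(t/M)$ and $e_j=\E f_{j+\Delta}-\one[1\le j\le m]$, for $t,j\in\Z$. As $M\to\infty$, the step function $s\mapsto f_{\lceil Ms\rceil}$ tends to $\varphi$ in $L^2$. Also $\E\varphi(\cdot+\Delta/M)\to\E\varphi(\cdot+\xi)$ in $L^2$, by Plancherel's theorem and dominated convergence. Thus $\frac1M\sum_je_j^2$ tends to the left side of~\eqref{eq:filter}, and $\sum_je_j^2\le\eta^2m$ for large $M$.

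Let $t_i=aM+(i-1)m$, and let $N$ be largest with $t_N+aM\le n$. Then $N\le2KT$, $Nm\le n$, and $Nm/n\to1$ as $T\to\infty$. For $c\in\{\pm1\}^N$ define
\[
s^c_j=\sum_ic_i\one[t_i<j\le t_i+m],\qquad
\Phi^c_t=\sum_ic_if_{t-t_i},\qquad
\Psi^c_j=\E\,\Phi^c_{j+\Delta}.
\]
The vector $\Phi^c$ is supported in $[n]$. Its entries are bounded by $G=(4aK+1)\|\varphi\|_\infty$, which does not depend on $M$ or $T$.

Since $\Psi^c_j-s^c_j=\sum_ic_ie_{j-t_i}$, the average of $\|\Psi^c-s^c\|_2^2$ over all $c$ is $N\sum_je_j^2\le\eta^2n$. By the Markov and Cauchy--Schwarz inequalities, at least half of the vectors $c$ satisfy
\begin{equation}\label{eq:good}
\sum_{j\in[n]}|\Psi^c_j-s^c_j|\le2\eta n .
\end{equation}

\step{Sender Protocol}
Take a greedy code of relative distance $\theta$ among the vectors that satisfy~\eqref{eq:good}. It has at least $2^{(1-H(\theta))N-1}$ words, which gives the claimed rate. The word $c$ is sent as $x^c_j=\one[s^c_j=1]$.

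\step{Receiver Protocol}
Output the word $c$ of the code that maximizes $\Gamma(c)=\langle\Phi^c,Y\rangle-\frac12\sum_js^c_j$.

\step{Analysis}
Given $Z$, the sum $\langle\Phi^c,Y\rangle=\sum_jZ_j\Phi^c_{j+\Delta(j)}$ has independent terms and mean $\sum_jZ_j\Psi^c_j$. By Hoeffding's inequality and~\eqref{eq:good}, all words of the code satisfy
\[
\Big|\Gamma(c)-\sum_j\big(Z_j-\tfrac12\big)s^c_j\Big|\le3\eta n,
\]
except with probability at most $2^{2KT+1}e^{-\eta^2MT/(2G^2)}$. For large $M$ this tends to zero as $T\to\infty$. Outside this exceptional event, writing $d_H$ for Hamming distance,
\[
\Gamma(c)-\Gamma(c')\ge d_H(x^{c'},Z)-d_H(x^c,Z)-6\eta n .
\]
Suppose that $c$ is sent and $c'\ne c$. Under adversarial noise the difference of the two distances is at least $\theta Nm-2\eps n=(7\eta-o(1))n$, so decoding is correct.

Under random noise the difference is a sum of between $\theta Nm$ and $n$ independent signs, each of mean $1-2\eps$. Its mean is again at least $(7\eta-o(1))n$, so for large $T$ it exceeds $6\eta n$ except with probability at most $e^{-\eta^2MT/3}$. For large $M$, a union bound over the at most $2^{2KT}$ words $c'$ completes the proof.
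\end{proof}

\begin{lemma}\label{zero}
For every $M$, $C_M(N(\eps)^A|D)=0$ when $\eps\ge1/4$, and $C_M(N(1/2)^P|D)=0$.
\end{lemma}

\begin{proof}
Under $N(1/2)^P$ the output is independent of the message. For adversarial noise we use the usual Plotkin argument. If two codewords are at distance at most $2\lfloor n/4\rfloor$, the adversary can turn both into the same $Z$, and their success probabilities sum to at most one. So the messages decoded with probability above $1/2$ form a binary code of distance at least $(n-1)/2$. By the Plotkin bound such a code has at most $4n$ words. The average success probability is thus at most $1/2+4n2^{-k}$, which excludes every positive rate.
\end{proof}

\section{Conclusions}
\label{sec:conclude}

Four of the six channels of Khanna and Sudan now have an exactly known capacity at every positive noise level. With adversarial delay and random noise, the continuous channel has the capacity of a noiseless telegraph whose two symbols last $\alpha$ and $1+\alpha$ units of time. Three questions are not settled here.
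\begin{description}
\item[Adversarial Noise] We have not found the exact capacities of $D^A|N^A$ and $D^P|N^A$. For small $\eps$ an additive constant and a constant factor remain, respectively. Our lower bounds rest on greedy packings in high dimension, and we have no reason to think that these are optimal.
\item[Finite Granularity] For $D^A|N^P$ we know the limit of $C_M$, but we bound $\sup_MC_M$ only by $\kappa+O(1+\sqrt\kappa)$. We do not know whether some finite $M$ can do better than the limit.
\item[Singular Delays] When $\rho(\nu)>0$, the capacity of $D^\nu|N(\eps)^A$ is infinite for $\eps<\rho(\nu)/(2\pi)$ and zero for $\eps\ge1/4$. We have not located the noise level at which it becomes finite.
\end{description}

\end{document}
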